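\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\fG}{\mathfrak{G}}\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}\newcommand{\ol}{\mathfrak{o}}
\newcommand{\Gl}{G_{L/\Q_p}}\newcommand{\Hl}{H_{L/\Q_p}}
\newcommand{\Ban}{{\rm Ban}^{adm}_G(K)}\newcommand{\Rep}{{\rm Rep}^a_K}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Tor}{Tor}
\newenvironment{pr}{\noindent{\it Proof:}}{\hfill$\Box$\par\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
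\newtheorem{lem}[theo]{Lemma}

\begin{document}
\title{Analytic vectors over ramified base fields\\ and for noncompact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a Lie group over a finite extension $L/\Q_p$ and $\Gl$ the product of its conjugates. For $G$ compact and $L$ unramified, Schmidt found an exact and faithful functor from admissible Banach space representations of $G$ to admissible locally analytic representations of $\Gl$. We remove every hypothesis on $L$, as a special case of a formula for the flat dimension of distribution algebras over Iwasawa algebras. We then show that compactness cannot be removed when $L\neq\Q_p$. There is a group admitting no such functor at all, and for a connected reductive group Schmidt's functor has an admissible extension if and only if the group is compact modulo its centre.
\end{abstract}

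\section{Introduction}

By a theorem of Schneider and Teitelbaum [ST3], the locally analytic distribution algebra of a compact Lie group over $\Q_p$ is faithfully flat over the algebra $D^c$ of continuous distributions. This is why taking analytic vectors in admissible Banach space representations is exact and faithful. Both statements fail for a group $G$ over a field $L\neq\Q_p$. In response to a question of Teitelbaum, Schmidt [Sch] replaced $G$ by the product $\Gl$ of its Galois conjugates. For $G$ compact and $L/\Q_p$ unramified he proved that the diagonal map
\[D^c(G)\longrightarrow D(\Gl)\]
is faithfully flat. He deduced an exact and faithful functor
\[F:\Ban\longrightarrow\Rep(\Gl)\]
such that $F(V)$ contains the $\sigma$-analytic vectors of $V$ for every $\sigma$ ([Sch], Thm. 4.6/7). His proof compares graded rings and rests on a Vandermonde determinant over the residue field, which vanishes when $L$ is ramified. At the end of [Sch], \S4 he poses the problem of generalizing $F$ to noncompact groups. Derived analytic vectors have since been studied further, notably in [RR] and [AS], but we know of no later treatment of either restriction. This paper deals with both.

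We first prove that Schmidt's two theorems hold for {\it every} finite extension $L/\Q_p$, Galois or not (Thm. \ref{faith} and \ref{functor}). This comes from a general formula. Let $\cH\subseteq\cG$ be compact Lie groups over $\Q_p$ and let $\fa\subseteq K\otimes\Lie\cG$ be an $\Ad$-stable subspace. Then
\[{\rm flat~dim}_{D^c(\cH)}\,D(\cG)/(\fa)=\dim_K\big(\fa\cap(K\otimes\Lie\cH)\big),\]
and the extension is faithfully flat when this number is zero (Thm. \ref{flatdim}). The case $\fa=0$ follows from [ST3] and [ST4], Prop. 6.2. We describe the dual of base extension as the space of solutions of a system of differential equations, and we solve this system on germs. Ramification affects only the radii of convergence.

The construction makes sense for noncompact $G$. It remains exact and faithful, but its values are in general only ind-admissible (Prop. \ref{ind}). We show that this is unavoidable. For each $L\neq\Q_p$ there is a nilpotent group $G$ for which no exact and faithful functor $\Ban\to\Rep(\Gl)$ exists (Thm. \ref{heis}). So Schmidt's problem has a negative answer in general.

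Finally let $G$ be connected reductive and $L\neq\Q_p$. We say that a functor {\it extends} Schmidt's if, for each $V$ and some compact open $H\subseteq G$, its value at $V$ maps $\Hl$-equivariantly onto the value $F_H(V)$ of the functor for $H$. For compact $G$ the functor $F$ has this property. We prove that an extension with admissible values exists if and only if $G$ is compact modulo its centre (Thm. \ref{red}). It therefore exists for tori and for unit groups of division algebras, and does not exist for ${\rm GL}_2(L)$. The obstruction is visible on a single unitary principal series. To exhibit it we adapt the irreducibility method of Frommer [F] and Orlik--Strauch [OS].

\medskip\noindent{\it Notations.} Throughout, $L/\Q_p$ has degree $n$ and uniformizer $\varpi$, and $|p|=p^{-1}$. The coefficient field $K$ is finite over $\Q_p$ and so large that the set $\Sigma$ of $\Q_p$-embeddings $L\to K$ has $n$ elements. For Galois $L$ this is the assumption $L\subseteq K$ of [Sch]. We omit $K$ from the notation for function spaces and distribution algebras. Groups are second countable, functors are $K$-linear, and duals carry the contragredient left action. The letters $\cG,\cH$ denote Lie groups over $\Q_p$, and $\fG=K\otimes_{\Q_p}\Lie\cG$, $\fH=K\otimes_{\Q_p}\Lie\cH$. We write $V_{an}$ for the locally $\Q_p$-analytic vectors of $V$. Put $\kappa=1$ for odd $p$ and $\kappa=2$ for $p=2$.

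\section{Distribution algebras and Taylor series}

We collect the known results that we use and prove two lemmas on germs of analytic functions.

\begin{theo}\label{ST}{\bf (Schneider--Teitelbaum)} Let $\cG$ be compact.

{\rm (i)} $D(\cG)=\varprojlim_rD_r(\cG)$ is a Fr\'echet--Stein algebra: the $D_r(\cG)$ are noetherian Banach algebras with flat transition maps. Its quotients by closed ideals are Fr\'echet--Stein too. Finitely presented modules are coadmissible. Duality is an anti-equivalence between the abelian categories of admissible locally analytic representations and of coadmissible modules.

{\rm (ii)} $D^c(\cG)$ is noetherian, and duality is an anti-equivalence between admissible Banach space representations $W$ and finitely generated $D^c(\cG)$-modules. The functor $W\mapsto W_{an}$ is exact, $W_{an}$ is dense in $W$, and $(W_{an})'=D(\cG)\otimes_{D^c(\cG)}W'$.
\end{theo}

See [ST2], Thm. 3.5 and [ST3], \S3 and Thm. 5.1, 6.3, 7.1. Recall also that a finitely generated module over a noetherian Banach algebra has a canonical Banach topology, in which all submodules are closed ([ST3], Prop. 2.1).

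Let $V$ be an admissible locally analytic representation with dual $M$. Put $M_r=D_r(\cG)\otimes_{D(\cG)}M$ and $V_r=(M_r)'$. Then $V=\bigcup_rV_r$, and each bounded subset of $V$, being equicontinuous, is a bounded subset of some $V_r$. The Lie algebra acts on $V_r$ by bounded operators, and the group acts through a locally analytic map to the Banach algebra ${\rm End}(V_r)$. Since $M\mapsto M_r$ is exact, the Hahn--Banach theorem shows that $V\mapsto V_r$ preserves surjections.

A {\it pair} $(\cG,\fa)$ consists of a group $\cG$ and an $\Ad(\cG)$-stable $K$-subspace $\fa\subseteq\fG$, which is then an ideal. Its representations are the locally analytic $\cG$-representations killed by $\fa$. For compact $\cG$ the left ideal $(\fa)=D(\cG)\fa$ is finitely generated, hence closed. It is two-sided because $K[\cG]$ is dense in $D(\cG)$. Thus
\[D(\cG,\fa):=D(\cG)/(\fa)\]
is Fr\'echet--Stein, and its coadmissible modules are dual to the admissible representations of the pair. If $G$ is locally $L$-analytic, $L\subseteq K$, and $\fa$ is the kernel of $K\otimes_{\Q_p}\Lie G\to K\otimes_L\Lie G$, one recovers the locally $L$-analytic distributions and admissible representations ([Sch], \S3).

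The next result is needed only in section 6. Let $J=\exp\Lambda$ be a uniform group with Lie lattice $\Lambda$. Let $x_1,\dots,x_m$ be a $\Z_p$-basis of $\Lambda$ and $b_i=\exp(x_i)-1$. Then $D_r(J)$ is the completion for the norm $\|\sum d_\alpha b^\alpha\|_r=\sup|d_\alpha|r^{\kappa|\alpha|}$.

\begin{theo}\label{FK}{\bf (Frommer, Kohlhaase)} Let $r\in p^\Q$ and $j\geq2$ be such that $s:=r^{\kappa p^j}$ satisfies $p^{-p/(p-1)}<s<p^{-1/(p-1)}$. Put $c_r=p^js>1$. The closure $U_r$ of $U(K\otimes\Lambda)$ in $D_r(J)$ is noetherian. It consists of the series $\sum d_\beta x^\beta$ with $|d_\beta|c_r^{|\beta|}\to0$, and the norm of such a series is $\max|d_\beta|c_r^{|\beta|}$. As a left or right $U_r$-module, $D_r(J)$ is generated by finitely many elements of $J$.
\end{theo}

This is [Ko1], Thm. 1.4.2 in the form given in [Sch], Thm. 2.3 and Prop. 2.4. We add two observations. First, since $c_r>1$, the Poincar\'e--Birkhoff--Witt (PBW) theorem over $\ol_K$ shows that the description of $U_r$ holds for every ordered $\ol_K$-basis of $\ol_K\otimes\Lambda$. Second, $\|(1+b_i)^{p^j}-1\|_r=s<p^{-1/(p-1)}$, so $(1+b_i)^{p^j}$ is the sum of the exponential series at $p^jx_i$. Hence $U_r$ contains the group $\exp(p^j\Lambda)$.

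Now let $\cG$ be arbitrary and let $V$ be the space of an admissible locally analytic representation of some group. Call a family $(v_\beta)_{\beta\in\N_0^m}$ in $V$ {\it moderate} if $\{p^{c|\beta|}v_\beta\}_\beta$ is bounded for some $c\in\N$. Call a linear map $\Phi:U(\fG)\to V$ moderate if $(\Phi(x^\beta))_\beta$ is moderate, where $x$ is an ordered $K$-basis of $\fG$. We let $\fG$ act on functions by differentiating right translation.

\begin{lem}\label{taylor}
Moderateness of $\Phi$ does not depend on the basis. The rule $\Phi(u)=(u\phi)(1)$ is a bijection between germs at $1$ of locally analytic functions $\phi:\cG\to V$ and moderate maps $\Phi$.
\end{lem}
\begin{pr}
Multiplying a basis by a power of $p$ does not affect the condition. Given bases $x$ and $y$, we may therefore assume that the $\ol_K$-span of $x$ is a Lie subalgebra containing $y$. By PBW, $y^\beta$ is then an $\ol_K$-linear combination of the $x^\alpha$ with $|\alpha|\leq|\beta|$. So moderateness for $x$ implies moderateness for $y$.

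Take for $x$ a basis of $\Lie\cG$. In the chart $t\mapsto\exp(t_1x_1)\cdots\exp(t_mx_m)$ the Taylor series of $\phi$ is $\sum_\beta\Phi(x^\beta)t^\beta/\beta!$. Since $p^{-|\beta|}\leq|\beta!|\leq1$, a series of this form converges near $0$ in some $V_r$ exactly when $\Phi$ is moderate.
\end{pr}

For $V=K$ this is the dual form of Kohlhaase's description of the hyperenveloping algebra. The next lemma is a variant of [Sch], Lem. 5.1.

\begin{lem}\label{poincare}
If $(\cH,\fb)$ is a pair with $\cH$ compact, then $H^i(\fb,C^{an}(\cH))=0$ for $i>0$.
\end{lem}
\begin{pr}
The action of $\fb$ commutes with left translations and with multiplication by locally constant functions. It thus suffices to show that the germ at $1$ of a cocycle is a coboundary. By Lem. \ref{taylor}, germs of cochains are the moderate linear forms on the standard complex $U(\fH)\otimes\bigwedge^\bullet\fb$.

Choose an $\ol_K$-Lie lattice $\mathcal L\subseteq\fH$ and put $\mathcal B=\mathcal L\cap\fb$. Filter the augmented complex $U(\mathcal L)\otimes\bigwedge^\bullet\mathcal B\to U(\mathcal L/\mathcal B)$ by total degree. The graded pieces are the homogeneous parts of an augmented Koszul resolution, so they are bounded exact complexes of finite free $\ol_K$-modules. Such complexes are contractible and are projective objects among complexes. Hence the filtration splits, and there is an $\ol_K$-linear contracting homotopy which does not raise the total degree. Its transpose preserves moderate forms.
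\end{pr}

\section{Induced representations and flatness}

Fix a pair $(\cG,\fa)$ and a closed subgroup $\cH\subseteq\cG$, and put $\fb=\fa\cap\fH$. For an admissible locally analytic $\cH$-representation $V$, let $I(V)=I_\cH^\cG(V)$ be the space of locally analytic functions $\phi:\cG\to V$ which have compact support modulo $\cH$ and satisfy
\[\phi(hg)=h\phi(g)\quad(h\in\cH,\ g\in\cG),\qquad\fa\phi=0.\]
The group $\cG$ acts by right translation. The locally constant functions on $\cH\backslash\cG$ act by multiplication. For $x\in\fb$ we have $x(\phi(g))=((\Ad(g^{-1})x)\phi)(g)=0$. Therefore $I(V)=I(V^\fb)$.

\begin{prop}\label{exact}
On admissible representations $V$ of $(\cH,\fb)$ the functor $I$ is exact, and the evaluation map $I(V)\to V$, $\phi\mapsto\phi(1)$, is surjective. In particular, $I$ is faithful.
\end{prop}
\begin{pr}
Let $S(V)$ be the space of germs $\phi$ at $1$ such that $\fa\phi=0$ and $\phi(hg)=h\phi(g)$ for $(h,g)$ near $(1,1)$. We compute it using Lem. \ref{taylor}. The first condition says that $\Phi$ vanishes on $U(\fG)\fa$. The two sides of the second are analytic germs on $\cH\times\cG$, with Taylor maps $w\otimes u\mapsto\Phi(wu)$ and $w\otimes u\mapsto w\Phi(u)$. So $S(V)$ consists of the moderate elements of
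\[{\rm Hom}_{U(\fH/\fb)}(U(\fG/\fa),V).\]
Choose an ordered basis $(x,y,z)$ of $\fG$ as follows: $x\subseteq\fH$ lifts a basis of $\fH/\fb$, $y$ lifts a basis of $\fG/(\fH+\fa)$, and $z$ is a basis of $\fa$. By PBW, the $y^\beta$ form a basis of $U(\fG/\fa)$ over $U(\fH/\fb)$. An element $\Phi$ of the above Hom space thus amounts to an arbitrary family $v_\beta=\Phi(y^\beta)$, and
\[\Phi(x^\alpha y^\beta)=x^\alpha v_\beta,\qquad\Phi(x^\alpha y^\beta z^\gamma)=0\quad(\gamma\neq0).\]
The $x_i$ are bounded on each $V_r$, so $\Phi$ is moderate if and only if $(v_\beta)$ is. We obtain a natural isomorphism
\[S(V)\simeq\{\text{moderate families }(v_\beta)\text{ in }V\},\qquad\phi(1)=v_0.\]
In particular $S(V)\to V$ is onto. If $V\to W$ is onto, the open mapping theorem for $V_r\to W_r$ lifts moderate families. Hence $S(V)\to S(W)$ is onto.

Every $\phi\in S(V)$ is the germ of an element of $I(V)$. Indeed, choose a compact open subgroup $J\subseteq\cG$ on which $\phi$ is defined, killed by $\fa$, and $(\cH\cap J)$-equivariant. Extend $\phi$ equivariantly to $\cH J$, and by zero elsewhere. This proves the claim on evaluation.

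Left exactness of $I$ is clear, since monomorphisms of admissible representations are closed embeddings. Let $V\to W$ be onto and $\psi\in I(W)$. Applying the above to the right translates of $\psi$, we see that each point of $\cH\backslash\cG$ has a neighbourhood over which $\psi$ agrees with the image of an element of $I(V)$. Cover the support of $\psi$ by finitely many disjoint compact open subsets of $\cH\backslash\cG$ with this property. Multiplying the local lifts by the characteristic functions and adding gives a lift of $\psi$.
\end{pr}

For $\fa=0$, duals of induced representations are described in [Ko2], \S5. We need the following version.

\begin{prop}\label{dual}
Let $\cG$ be compact. Then $I(V)$ is naturally an admissible representation of $(\cG,\fa)$, and evaluation is continuous. For an admissible Banach space representation $W$ of $\cH$ there is a natural isomorphism
\[I(W_{an})'\simeq D(\cG,\fa)\otimes_{D^c(\cH)}W'.\]
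\end{prop}
\begin{pr}
Write $D=D(\cG,\fa)=\varprojlim D_r$ and $M=V'$. Each continuous homomorphism $D(\cH)\to D_r$ extends to $D_{r'}(\cH)$ for all large $r'$. Hence
\[N_r:=D_r\otimes_{D(\cH)}M=D_r\otimes_{D_{r'}(\cH)}M_{r'}\]
is finitely generated, and $N=\varprojlim N_r$ is a coadmissible $D$-module.

A linear form on $N_r$ is continuous if and only if the associated bilinear form on $D_r\times M_{r'}$ is. Moreover, every continuous bilinear form on $D\times M$ extends to some $D_r\times M_{r'}$. Thus $N'=\bigcup_r(N_r)'$ is the space of continuous $D(\cH)$-balanced forms $B$ on $D\times M$.

Since $D(\cG)$ and $M$ are Fr\'echet spaces, continuous bilinear forms on $D(\cG)\times M$ are the same as continuous linear maps $D(\cG)\to V$. By [ST1], Thm. 2.2 they correspond bijectively to functions $\phi\in C^{an}(\cG,V)$, through $\langle m,\phi(g)\rangle=B(g^{-1},m)$. By density of the group algebras, $B$ is balanced exactly when $\phi$ is $\cH$-equivariant, and $B$ vanishes on $(\fa)\times M$ exactly when $\fa\phi=0$. So $N'=I(V)$ as $\cG$-modules, and we give $I(V)$ the topology of $N'$. Evaluation at $1$ is the transpose of the continuous map $M\to N$.

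If $V=W_{an}$, then $N_r=D_r\otimes_{D^c(\cH)}W'$. The module $D\otimes_{D^c(\cH)}W'$ is finitely presented, hence coadmissible, and therefore equals $N$.
\end{pr}

\begin{theo}\label{flatdim}
Let $\cG$ be compact. As a left or right $D^c(\cH)$-module, $D(\cG,\fa)$ has flat dimension $\dim_K(\fa\cap\fH)$. If $\fa\cap\fH=0$, it is faithfully flat.
\end{theo}
\begin{pr}
Inversion on $\cG$ exchanges the two sides, so we treat the right module. Any finitely generated left $D^c(\cH)$-module is of the form $W'$. Resolve it by finite free modules. By Thm. \ref{ST} this gives a resolution $W_{an}\to C^\bullet$ whose terms are finite sums of copies of $C^{an}(\cH)$. By Prop. \ref{dual}, the module $\Tor_i^{D^c(\cH)}(D(\cG,\fa),W')$ is dual to $H^i(I(C^\bullet))$. By Prop. \ref{exact},
\[H^i(I(C^\bullet))=H^i\big(I((C^\bullet)^\fb)\big)=I\big(H^i((C^\bullet)^\fb)\big).\]
Lem. \ref{poincare} identifies $H^i((C^\bullet)^\fb)$ with $H^i(\fb,W_{an})$. As $I$ is faithful, we conclude that
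\[\Tor_i^{D^c(\cH)}(D(\cG,\fa),W')=0\iff H^i(\fb,W_{an})=0.\]
The right-hand condition holds for $i>l:=\dim\fb$. It fails for $i=l$ and the one-dimensional representation $W=\bigwedge^l\fb$, because $H^l(\fb,\bigwedge^l\fb)\simeq H_0(\fb,K)=K$ by Poincar\'e duality. So the flat dimension is $l$. If $\fb=0$, the case $i=0$ shows that base extension kills no nonzero finitely generated module. Together with flatness this gives faithful flatness.
\end{pr}

For example, let $G$ be compact and locally $L$-analytic, with $L\subseteq K$, and let $\cH$ be any closed subgroup. The locally $L$-analytic distribution algebra of $G$ is flat over $D^c(\cH)$ precisely when $L\otimes_{\Q_p}\Lie\cH\to\Lie G$ is injective.

\section{$\sigma$-analytic vectors}

From now on $G$ is a locally $L$-analytic group of dimension $d$ with Lie algebra $\fg$. We have
\[\fg_K:=K\otimes_{\Q_p}\fg=\bigoplus_{\sigma\in\Sigma}\fg_\sigma,\qquad\fg_\sigma=K\otimes_{\sigma,L}\fg.\]
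Put $\fa_\sigma=\bigoplus_{\tau\neq\sigma}\fg_\tau$. The space of $\sigma$-analytic vectors of $V\in\Ban$ is $V_{\sigma-an}=(V_{an})^{\fa_\sigma}$.

We define $\Gl$ as the pair $(G^\Sigma,\fa)$, where $\fa=\prod_\sigma\fa_\sigma\subseteq\fg_K^\Sigma$. Let $\Rep(\Gl)$ be its category of admissible representations, and let $D(\Gl)=D(G^\Sigma,\fa)$ for compact $G$. If $L/\Q_p$ is Galois, the pair is the one attached to the locally $L$-analytic group $\Gl$ of [Sch], our $\sigma$-th factor being $G_{\sigma^{-1}}$ there. So these objects agree with Schmidt's. Writing $\Delta:G\to G^\Sigma$ for the diagonal, we have
\begin{equation}\label{split}\fg_K^\Sigma=\fa\oplus\Delta(\fg_K).\end{equation}

\begin{theo}\label{faith}
For every finite extension $L/\Q_p$ and every compact $G$, the map $D^c(G)\to D(\Gl)$ is left and right faithfully flat.
\end{theo}
\begin{pr}
Apply Thm. \ref{flatdim} to $\Delta(G)\subseteq G^\Sigma$ and use (\ref{split}).
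\end{pr}

Remark: No factor can be omitted. If one keeps only the factors in a nonempty subset $S\subseteq\Sigma$, Thm. \ref{flatdim} gives flat dimension $(n-|S|)d$. The case $|S|=1$ shows that the vanishing bound $(n-1)d$ of [Sch], Prop. 6.3 is attained for every compact $G$.

For $V\in\Ban$ put
\[F(V)=F_G(V):=I_{\Delta(G)}^{G^\Sigma}(V_{an}).\]
If $G$ is compact, Prop. \ref{dual} gives $F(V)'=D(\Gl)\otimes_{D^c(G)}V'$. So $F$ is Schmidt's functor whenever the latter is defined.

\begin{theo}\label{functor}
Let $G$ be compact and $L$ arbitrary. The functor $F:\Ban\to\Rep(\Gl)$ is exact and faithful, and its values are strongly admissible. For each $\sigma$, evaluation at $1$ is a topological isomorphism of $G$-representations
\[F(V)^{\ker pr_\sigma}\stackrel{\sim}{\longrightarrow}V_{\sigma-an},\]
where $pr_\sigma:G^\Sigma\to G$ is the projection. In particular $F(V)=V_{an}$ if $L=\Q_p$.
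\end{theo}
\begin{pr}
The first assertion follows from Prop. \ref{exact} and \ref{dual}. A $\Delta(G)$-equivariant function $\phi$ is fixed by $\ker pr_\sigma$ if and only if $\phi(g)=g_\sigma v$, where $v=\phi(1)$. For $x=(x_\tau)\in\fa$ we then have $(x\phi)(g)=g_\sigma x_\sigma v$. So $\fa\phi=0$ if and only if $v\in V_{\sigma-an}$. The displayed map is therefore a continuous equivariant bijection between spaces of compact type, hence a topological isomorphism.
\end{pr}

\section{Noncompact groups}

Return for a moment to the setting of section 3, with $\cG$ arbitrary. For a compact open subgroup $J\subseteq\cG$, restricting functions to the cosets $gJ$ gives
\begin{equation}\label{mackey}
I_\cH^\cG(V)=\bigoplus_{g\in\cH\backslash\cG/J}I^J_{J\cap g^{-1}\cH g}(V^g),
\end{equation}
where $g^{-1}hg$ acts on $V^g=V$ as $h$. By Prop. \ref{dual} the summands are admissible, and they are strongly admissible if $V=W_{an}$ for an admissible Banach space representation $W$.

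The direct sum topology is of compact type and makes all evaluations $\phi\mapsto\phi(g)$ continuous. By the closed graph theorem there is only one topology with these two properties. It is therefore independent of $J$ and invariant under $\cG$. So $I^\cG_\cH(V)$ is a representation of $(\cG,\fa)$ which is ind-admissible in the sense of Orlik (cf. [B], \S2). It is admissible if $\cH\backslash\cG$ is compact.

\begin{prop}\label{ind}
For every $G$ the functor $F_G$ is exact and faithful. For each compact open subgroup $H\subseteq G$, the restriction of $F_G(V)$ to $\Hl$ is a countable direct sum of strongly admissible representations, one of which is $F_H(V)$.
\end{prop}
\begin{pr}
Combine Prop. \ref{exact} with (\ref{split}), and take $J=H^\Sigma$ in (\ref{mackey}).
\end{pr}

The question is whether one can achieve admissible values. In one case a small modification suffices.

\begin{prop}\label{centre}
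Suppose that $G$ has a discrete, torsion-free, central subgroup $\Gamma$ with $G/\Gamma$ compact. There is an exact and faithful functor $\tilde F:\Ban\to\Rep(\Gl)$ with strongly admissible values and the following properties, both natural in $V$. Each $V_{\sigma-an}$, inflated along $pr_\sigma$, is a closed subrepresentation of $\tilde F(V)$. For each compact open $H\subseteq G$, the representation $F_H(V)$ is a direct summand of the restriction of $\tilde F(V)$ to $\Hl$.
\end{prop}
\begin{pr}
The subgroup $Q=\Delta(G)\Gamma^\Sigma$ of $G^\Sigma$ is closed and cocompact, and it contains $\Delta(G)$ as an open subgroup. Let $V^{(\sigma)}$ be $V$ with $Q$ acting through $pr_\sigma$. This is an admissible Banach space representation of $Q$. Put
\[\tilde F(V)=\bigoplus_\sigma I_Q^{G^\Sigma}(V^{(\sigma)}_{an}).\]
The functor is exact and faithful by Prop. \ref{exact}. Its values are strongly admissible because the sums (\ref{mackey}) are finite. As in Thm. \ref{functor}, the invariants of $\ker pr_\sigma$ in the $\sigma$-th summand are $V_{\sigma-an}$. Finally $H\cap\Gamma=1$, so $Q\cap H^\Sigma=\Delta(H)$, and the trivial double coset in (\ref{mackey}) contributes $F_H(V)$.
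\end{pr}

In general no construction works, whether or not it is related to $F$. Consider the one-dimensional locally $L$-analytic group
\begin{equation}\label{group}
G=\Z\times\Z\times\ol_L,\qquad(a,b,z)(a',b',z')=(a+a',b+b',z+z'+ab'),
\end{equation}
in which $\ol_L$ is open and central.

\begin{theo}\label{heis}
Let $L\neq\Q_p$ and let $G$ be the group {\rm(\ref{group})}. There is a nonzero unitary $V\in\Ban$ which is killed by every right exact functor $T:\Ban\to\Rep(\Gl)$. In particular, no exact and faithful functor between these categories exists.
\end{theo}
\begin{pr}
Let $M$ be the dual of an object of $\Rep(\Gl)$, and put $C=\ol_L^\Sigma$. By the Amice transform, $M$ is the space of sections of a coherent sheaf on the open polydisc parametrizing the continuous characters of $C$. Since $C$ is central, $G^\Sigma$ acts linearly on the finite dimensional fibres.

Suppose the fibre at $\xi$ is nonzero. The element $1_\sigma\in C$, with entry $1$ at $\sigma$ and $0$ elsewhere, is a commutator in $G^\Sigma$. It acts on the fibre by the scalar $\xi(1_\sigma)$. Taking determinants shows that this scalar is a root of unity. Thus $d\xi$ kills all $1_\sigma$, as well as $\fa$. These span $K\otimes\Lie C$, so $\xi$ has finite order. Each closed subpolydisc contains only finitely many such points. It follows that $M=\prod_\xi M_\xi$, where the stalks $M_\xi$ are finite dimensional over $K$ and stable under all endomorphisms of $M$.

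Since $n\geq2$, there is a $\Z_p$-linear surjection $\psi:\ol_L\to\Z_p$ with $\psi(1)=0$. Then $(a,b,z)\mapsto\psi(z)$ is a homomorphism $G\to\Z_p$. Through it $V=C(\Z_p,K)$ becomes an admissible unitary representation of $G$. Let $t$ be the endomorphism of $V$ given by translation by $1$. For every nonzero $f\in K[X]$ the map $f(t)$ is an epimorphism, since $V'=D^c(\Z_p)$ is a domain in which $K[\Z]$ embeds.

Now take $M=T(V)'$ and let $t'$ be the transpose of $T(t)$. By right exactness, $f(t')$ is injective on $M$ for every nonzero $f$. Choosing for $f$ the characteristic polynomial of $t'$ on $M_\xi$ gives $M_\xi=0$. Hence $T(V)=0$.
\end{pr}

\section{Reductive groups}

Let $G$ be the group of $L$-points of a connected reductive group over $L$. Until Thm. \ref{red} we {\bf assume} that $G$ is not compact modulo its centre. The adjoint group is then isotropic by the theorem of Bruhat--Tits--Rousseau [P], so there is a noncentral cocharacter $\mu$ defined over $L$. Let $\fg=\bigoplus_i\fg(i)$ be the corresponding grading and $h=d\mu(1)$. Let $P$ be the parabolic subgroup with Lie algebra $\fp=\bigoplus_{i\geq0}\fg(i)$. Let $N\neq1$ be its unipotent radical, with Lie algebra $\fn$, and put $\bar\fn=\bigoplus_{i<0}\fg(i)$. Write $\cP=P^\Sigma$ and $\cN=N^\Sigma$.

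We identify $\fg_K^\Sigma/\fa$ with $\fg_K$ by (\ref{split}). An element $y\in\fg$ placed in the $\sigma$-th factor then maps to its component $y_\sigma\in\fg_\sigma$, and $(ty)_\sigma=\sigma(t)y_\sigma$ for $t\in L$.

Normalize $\log:L^\times\to L$ by $\log p=0$. Its image is compact, so we can fix $\gamma\in\Z_p\setminus\Q$ with $\gamma\log(L^\times)\subseteq p^2\ol_L$. Define
\[\chi:\cP\to\ol_K^\times,\qquad\chi(b)=\prod_\sigma\sigma\Big(\exp\big(\gamma\log\det\nolimits_L(\Ad(b_\sigma)|\fn)\big)\Big).\]
This character is trivial on $\cN$. Its differential factors through the character $\lambda=\gamma\,{\rm tr}(\ad(\cdot)|\fn_K)$ of $\fp_K$.

We shall show that a functional on an admissible $\Gl$-representation which transforms locally by $\chi$ is invariant under all of $\cN$. Schmidt's representations will turn out to violate this.

\begin{lem}\label{verma}
The module $U(\fg_K)\otimes_{U(\fp_K)}\lambda$ is simple.
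\end{lem}
\begin{pr}
Extend scalars to $\bar K$. Choose a Cartan subalgebra containing $h$, and a Borel subalgebra containing it inside $\fp_{\bar K}$. Let $\rho$ and $\rho_\fn$ be the half sums of the positive roots and of the roots in $\fn_{\bar K}$. Then $\lambda=2\gamma\rho_\fn$. A nonzero proper submodule would contain a highest weight vector of weight $\lambda-\nu$, with $\nu$ a nonempty sum of roots in $\fn_{\bar K}$. The Casimir operator gives $2(\lambda+\rho,\nu)=(\nu,\nu)$. Since $(\rho_\fn,\nu)$ is a positive rational number, this forces $\gamma\in\Q$, a contradiction.
\end{pr}

Choose a graded $\ol_L$-lattice $\Lambda\subseteq\fg$ with $[\Lambda,\Lambda]\subseteq p^2\Lambda$. Take it so small that $\exp\Lambda$, computed in a faithful algebraic representation, is a uniform open subgroup of $G$. Put
\[J=(\exp\Lambda)^\Sigma,\qquad J^+=\exp(\Lambda\cap\fp)^\Sigma,\qquad J^-=\exp(\Lambda\cap\bar\fn)^\Sigma.\]
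Coordinates of the second kind give $J=J^-J^+$. Fix $s\in p^\Q$ with
\begin{equation}\label{radius}|\varpi|\,p^{-1/(p-1)}<s<p^{-1/(p-1)}.\end{equation}
We use only the radii $r$ defined by $r^{\kappa p^j}=s$ with $j\geq2$. They tend to $1$, and Thm. \ref{FK} applies to $U_r\subseteq D_r(J)$.

Let $y_1,\dots,y_e$ be a homogeneous $\ol_L$-basis of $\Lambda\cap\bar\fn$, ordered by decreasing degree. The $y_{i,\sigma}$ form a $K$-basis of $\bar\fn_K$. We order them by $i$ for each $\sigma$; those belonging to different $\sigma$ commute. Let $A$ be the completion of $U(\bar\fn_K)$ for the norm $\|\sum d_\beta y^\beta\|=\max|d_\beta|c_r^{|\beta|}$. It is a Banach algebra, by PBW over $\ol_K$.

The derivation $\theta=-\ad h$ of $U(\bar\fn_K)$ has finite dimensional eigenspaces $A_w$, $w\in\N_0$. They are spanned by monomials, and $A_0=K$. The derivation extends continuously to $A$, and $A$ is a subalgebra of $\hat A=\prod_wA_w$.

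The next two lemmas follow the method of [F] and [OS]. We give proofs, since we need them for the pair $\Gl$ and for arbitrarily small $J$.

\begin{lem}\label{simpleU}
Let $Z$ be a finitely generated $U_r$-module killed by $\fa$. Let $m\in Z$ be a nonzero vector on which $\fp_K$ acts by $\lambda$. Then $a\mapsto am$ is a bijection $A\to U_rm$, and $U_rm$ is simple.
\end{lem}
\begin{pr}
The map is defined and continuous by Thm. \ref{FK}. Choose an ordered $\ol_K$-basis of $\ol_K\otimes_{\Z_p}\Lambda^\Sigma$ in three blocks. The first consists of the $y_i$ placed in the various factors. The second is a basis of $\fa\cap(\ol_K\otimes(\Lambda\cap\bar\fn)^\Sigma)$. The third is a $\Z_p$-basis of $(\Lambda\cap\fp)^\Sigma$. The second block kills $Z$, and the third acts on $m$ by scalars in $\ol_K$. Expanding elements of $U_r$ in this basis gives $U_rm=Am$.

We have
\begin{equation}\label{theta}(\theta a)m=(\lambda(h)-h)am,\end{equation}
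so the kernel of our map is closed and $\theta$-stable. Suppose it contains $a=\sum_{w\geq w_0}a_w$ with $a_w\in A_w$ and $a_{w_0}\neq0$. Then it contains
\[(-1)^k\binom{\theta-w_0-1}{k}a=a_{w_0}+(-1)^k\sum_{w>w_0+k}\binom{w-w_0-1}{k}a_w,\]
which tends to $a_{w_0}$ as $k\to\infty$. So $a_{w_0}m=0$. But $U(\bar\fn_K)\to Z$ is injective by Lem. \ref{verma}, a contradiction.

Finally, a proper submodule $B\subset U_rm$ does not contain $m$. Injectivity for the module $Z/B$ shows that $B=0$.
\end{pr}

\begin{lem}\label{simpleD}
Let $Z$ be a $D_r(J)$-module killed by $\fa$ and generated by a nonzero vector $m$ on which $J^+$ acts by $\chi$. Then $Z$ is simple and its endomorphism ring is $K$.
\end{lem}
\begin{pr}
The group $J$ normalizes $U_r$. By Thm. \ref{FK} and Lem. \ref{simpleU}, $Z$ is the sum of the simple $U_r$-modules $uU_rm$ with $u\in J^-$. We claim that $uU_rm\simeq U_rm$ implies $u\in\exp(p^j\Lambda)^\Sigma$, and hence $uU_rm=U_rm$.

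Write $\Ad(u)h=h+z$ with $z\in\bar\fn_K$. The vector $um$ is an eigenvector of $h+z$ with eigenvalue $\lambda(h)$. An isomorphism sends it to some $am$ with $0\neq a\in A$. By (\ref{theta}) and Lem. \ref{simpleU},
\begin{equation}\label{ode}\theta a=za.\end{equation}
Multiplication by $z$ raises the degree $w$, and $\theta$ is invertible on $A_w$ for $w>0$. So a solution of (\ref{ode}) in $\hat A$ is determined by its constant term.

Write $u_\sigma=\exp(t_{1,\sigma}y_1)\cdots\exp(t_{e,\sigma}y_e)$ with $t_{i,\sigma}\in L$, and consider the formal product
\[\varepsilon=\prod_\sigma\exp(\sigma(t_{1,\sigma})y_{1,\sigma})\cdots\exp(\sigma(t_{e,\sigma})y_{e,\sigma})\in\hat A.\]
Conjugation by $\varepsilon$ acts on $h$ as $\Ad(u)$ does. Thus $h+(\theta\varepsilon)\varepsilon^{-1}=h+z$, so $\varepsilon$ solves (\ref{ode}). It follows that $a$ is a nonzero scalar multiple of $\varepsilon$, and so $\varepsilon\in A$.

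The coefficient of $y_{i,\sigma}^k$ in $\varepsilon$ is $\sigma(t_{i,\sigma})^k/k!$. Hence $|t_{i,\sigma}|c_r\leq p^{-1/(p-1)}$. Since $c_r=p^js$, (\ref{radius}) gives $|t_{i,\sigma}|<p^{-j}|\varpi|^{-1}$, that is, $t_{i,\sigma}\in p^j\ol_L$. This proves the claim.

Translating by $J^-$, we see that distinct modules among the $uU_rm$ are not isomorphic. So $Z$ is their direct sum, and every $U_r$-submodule is a partial sum. As $J^-$ permutes the summands transitively, $Z$ is simple. An endomorphism of $Z$ preserves $U_rm$. By (\ref{theta}) it maps $m$ to some $am$ with $\theta a=0$, so it is a scalar.
\end{pr}

\begin{prop}\label{rigid}
Let $\Pi\in\Rep(\Gl)$. If an open subgroup of $\cP$ acts on $m\in\Pi'$ by $\chi$, then $m$ is fixed by $\cN$.
\end{prop}
\begin{pr}
Put $M=\Pi'$ and let $E\subseteq M$ be the subspace on which $J^+$ acts by $\chi$. After shrinking $\Lambda$ we have $m\in E$. We first show that $\dim_KE<\infty$.

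Let $X$ be the quotient of $D(J,\fa)$ by the left ideal generated by the elements $b-\chi(b)$, where $b$ runs through a finite set of topological generators of $J^+$. It is coadmissible and ${\rm Hom}(X,M)=E$. By Lem. \ref{simpleD}, each $X_r$ is either zero or simple with endomorphism ring $K$.

Suppose that $m_1,m_2,\ldots\in E$ are linearly independent. Fix $r_0$ such that $m_1$ has nonzero image in $M_{r_0}$. Then $X_{r_0}\neq0$. Given $k$, choose $r\geq r_0$ such that $m_1,\dots,m_k$ remain independent in $M_r$. They define a map $X_r^k\to M_r$, which is injective because $X_r$ is simple with endomorphism ring $K$. By flatness of $D_r(J)\to D_{r_0}(J)$, the map $X_{r_0}^k\to M_{r_0}$ is injective too. As $k$ grows, the images form a strictly increasing chain in the noetherian module $M_{r_0}$. This is impossible.

We conclude by the usual contraction argument. The element $t=\Delta(\mu(p))\in\cP$ satisfies $tJ^+t^{-1}\subseteq J^+$. Hence $t^{-1}E\subseteq E$, and so $tE=E$ by finite dimensionality. Given $u\in\cN$, we have $t^kut^{-k}\in J^+\cap\cN$ for large $k$. This element fixes $t^km\in E$, which means that $um=m$.
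\end{pr}

\begin{theo}\label{red}
Let $L\neq\Q_p$ and let $G$ be the group of $L$-points of a connected reductive group over $L$. The following are equivalent.

{\rm (i)} $G$ is compact modulo its centre.

{\rm (ii)} There is an exact and faithful functor $\Ban\to\Rep(\Gl)$ with all the properties listed in Prop. \ref{centre}.

{\rm (iii)} For each unitary $V\in\Ban$ there are a compact open subgroup $H\subseteq G$, an object $\Pi\in\Rep(\Gl)$, and a continuous $H^\Sigma$-equivariant surjection $\Pi\to F_H(V)$.
\end{theo}
\begin{pr}
Assume (i). The elements $\nu(p)$, for $\nu$ a central cocharacter defined over $L$, form a discrete torsion-free subgroup $\Gamma$. It is cocompact in the centre, hence in $G$. So Prop. \ref{centre} gives (ii). Clearly (ii) implies (iii).

Assume that (i) fails, and use the notation of this section. The principal series
\[V=\{f\in C(G,K):\ f(bg)=\chi(\Delta b)^{-1}f(g)\text{ for }b\in P,\ g\in G\}\]
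is unitary and admissible, since $|\chi|=1$ and $P\backslash G$ is compact. Let $H\subseteq G$ be any compact open subgroup. For $\phi\in F_H(V)$ define a locally analytic function on $\cP\cap H^\Sigma$ by
\[\tilde\phi(b)=\chi(b)\,\phi(b)(1).\]
It is left invariant under $\Delta(P\cap H)$. It is also killed by the left invariant vector fields coming from $\fa\cap\fp_K^\Sigma$. As this space is $\Ad(\cP)$-stable, the same holds for the corresponding right invariant fields. Since $\fp_K^\Sigma=(\fa\cap\fp_K^\Sigma)\oplus\Delta(\fp_K)$, the function $\tilde\phi$ is locally constant.

Because $n\geq2$ and $N\cap H\neq1$, there is an element $u\in\cN\cap H^\Sigma$ outside $\Delta(H)$. By density of $V_{an}$ and Prop. \ref{exact}, there is $\phi_0\in F_H(V)$ with $\phi_0(1)(1)=1$. After multiplying by a locally constant function on $\Delta(H)\backslash H^\Sigma$, we may assume that $\phi_0$ vanishes near $u$. Choose an open subgroup $P_0\subseteq\cP\cap H^\Sigma$ such that $\tilde\phi_0=1$ on $P_0$ and $\phi_0=0$ on $P_0u$.

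For $\phi\in F_H(V)$ let $m(\phi)$ be the mean value of the locally constant function $\tilde\phi$ on $P_0$. The linear form $m$ is the pointwise limit of a sequence of Riemann sums, each continuous in $\phi$. So $m$ is continuous by the Banach--Steinhaus theorem. By construction,
\[bm=\chi(b)m\quad(b\in P_0),\qquad m(\phi_0)=1,\qquad m(u\phi_0)=0.\]
If a surjection $\Pi\to F_H(V)$ as in (iii) existed, the pullback of $m$ to $\Pi$ would transform by $\chi$ under $P_0$ without being fixed by $u$. This contradicts Prop. \ref{rigid}. So (iii) fails.
\end{pr}

Remark: Condition (iii) asks for neither exactness nor functoriality. It does ask for a relation with $F_H$. For a group such as ${\rm GL}_2(L)$ we do not decide whether there is an exact and faithful functor unrelated to Schmidt's. For the group (\ref{group}), Thm. \ref{heis} excludes these as well.

\end{document}
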